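\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{fullpage}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\supp}{supp}
\newcommand{\slog}{\text{\rm s-log}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{deffo}[thm]{Definition}
\newtheorem{remm}[thm]{Remark}
\numberwithin{equation}{section}

\title[Uniform estimates by counting bad blocks]{Uniform estimates for random matrix products by counting bad blocks}
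\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the uniform large deviation theorems of Hurtado and Raman for random matrix products over local fields. A union bound reduces every moment regime, for vectors and for matrix coefficients, to a sum of independent non-negative real variables. No martingale inequality, transfer operator or Cartan decomposition is needed. The argument weakens the hypotheses and removes a loss in the semi-exponential rate. Under logarithmic moments, the summability statement of Hurtado and Raman turns out to require an additional tail condition. We prove it under that condition, show that the condition is necessary, and obtain the optimal power rate without it.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Main abstract results}

Fix a local field $\KK$ and an integer $d\geq2$, and put $G=\GL_d(\KK)$. We measure the size of $g\in G$ by
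\[N(g)=\log\max\{\|g\|,\|g^{-1}\|\}.\]
Given a Borel probability measure $\mu$ on $G$, let $g_1,g_2,\dots$ be independent with law $\mu$ under $\P_\mu$, and write $A_n=g_n\cdots g_1$. The starting point of the subject is the law of large numbers of Furstenberg and Kesten, which over any local field is a case of the subadditive ergodic theorem.

\begin{thm}[\cite{FKe}]\label{fk}
If $\int N\,d\mu<\infty$, there are real numbers $\lambda_1(\mu)\geq\lambda_2(\mu)$ such that, almost surely and in $L^1$,
\[\frac1n\log\|A_n\|\to\lambda_1(\mu),\qquad \frac1n\log\|\wedge^2A_n\|\to\lambda_1(\mu)+\lambda_2(\mu).\]
\end{thm}

\begin{notation}
With $x$ ranging over unit vectors of $\KK^d$ and $f$ over unit vectors of the dual, set
\begin{align*}
D_n(\mu,\ve)&=\sup_{x}\ \P_\mu\big[\,|\log\|A_nx\|-n\lambda_1(\mu)|>n\ve\,\big],\\
D_n^*(\mu,\ve)&=\sup_{x,f}\ \P_\mu\big[\,|\log|f(A_nx)|-n\lambda_1(\mu)|>n\ve\,\big].
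\end{align*}
\end{notation}

The main results of Hurtado and Raman \cite[Theorems 1.6, 1.8, 1.10 and 1.11]{HR} bound these quantities uniformly over a set $K$ of strongly irreducible and contracting measures. The set is assumed compact in one of three Wasserstein type topologies, $W^p_{\log}$, $W^\delta_{\slog}$ or $W^\alpha$, according to the available moments. We recall these notions in Section \ref{prelim}, where we check that they imply the weaker hypotheses used below.

\begin{deffo}
A measure $\mu$ is \emph{irreducible} if no proper non-zero subspace of $\KK^d$ is invariant under $\supp\mu$. A function $w\geq0$ is \emph{uniformly integrable} on a set $K$ of probability measures on $G$ if $\sup_{\mu\in K}\int_{w>R}w\,d\mu\to0$ as $R\to\infty$. We call $K$ \emph{admissible} if it is weakly compact, its members are irreducible, and $N$ is uniformly integrable on it.
\end{deffo}

\begin{thm}\label{logthm}
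Let $p\geq1$ and $\ve>0$, and let $K$ be admissible with $N^p$ uniformly integrable on $K$. Then
\begin{equation}\label{logconc}
\sup_{\mu\in K}D_n(\mu,\ve)=o(n^{1-p})\qquad\text{and}\qquad\sup_{\mu\in K}\sum_{n\geq1}n^{p-2}D_n(\mu,\ve)<\infty.
\end{equation}
The stronger conclusion
\begin{equation}\label{strongsum}
\sum_{n\geq1}n^{p-2}\sup_{\mu\in K}D_n(\mu,\ve)<\infty
\end{equation}
holds provided that
\begin{equation}\label{tailcond}
\sum_{n\geq1}n^{p-1}\sup_{\mu\in K}\mu(N>n)<\infty.
\end{equation}
\end{thm}

\begin{thm}\label{expthm}
Let $0<\delta\leq1$ and $\ve>0$, and let $K$ be admissible with $\sup_{\mu\in K}\int e^{bN^\delta}d\mu<\infty$ for some $b>0$. There are $C,c>0$ such that, for all $n\geq1$,
\[\sup_{\mu\in K}D_n(\mu,\ve)\leq Ce^{-cn^\delta}.\]
\end{thm}

\begin{thm}\label{coefthm}
Suppose also that $\lambda_1(\mu)>\lambda_2(\mu)$ for each $\mu\in K$, as is the case for strongly irreducible and contracting measures. Then Theorems \ref{logthm} and \ref{expthm} hold with $D_n^*$ in place of $D_n$.
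\end{thm}

For $\delta=1$, Theorem \ref{expthm} gives \cite[Theorem 1.11]{HR}. For $\delta<1$ it gives \cite[Theorem 1.8]{HR}, with exponent $\delta$ instead of $.99\delta$. Theorem \ref{coefthm} corresponds to \cite[Theorem 1.10]{HR}, without the hypothesis on exterior squares made there.

Theorem \ref{logthm} differs from its counterpart in one respect. In \cite[Theorem 1.6]{HR}, conclusion \eqref{strongsum} is asserted for measures on $\SL_d(\KK)$ without assuming \eqref{tailcond}. That statement is false as written, and Theorem \ref{logthm} proves it for exactly those families for which it is true:

\begin{prop}\label{sharp}
Let $p\geq1$ and $\ve>0$. For an admissible set $K$ of measures on $\SL_d(\KK)$, conclusion \eqref{strongsum}, for either $D_n$ or $D_n^*$, implies \eqref{tailcond}. There is a $W^p_{\log}$-compact set of strongly irreducible and contracting measures on $\SL_2(\R)$ for which \eqref{tailcond} fails.
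\end{prop}

All the upper bounds come from one comparison. For $T>0$, let
\[R_n^T=\sum_{i=1}^n\big(N(g_i)-T\big)^+\]
be the total excess of the factors over the level $T$. This is a sum of i.i.d.\ non-negative variables, and we can make their mean as small as we like by raising $T$.

\begin{thm}\label{comparison}
Let $K$ be admissible. For every $\ve>0$ there is $\eta>0$ with the following property: for every $T>0$ there are $C,c>0$ such that
\begin{equation}\label{compeq}
D_n(\mu,\ve)\leq Ce^{-cn}+\P_\mu[R_n^T>n\eta]\qquad(\mu\in K,\ n\geq1).
\end{equation}
If $\lambda_1>\lambda_2$ at every point of $K$, the same holds for $D_n^*$.
\end{thm}

The proof also shows that $\lambda_1$ is continuous and $\lambda_1-\lambda_2$ is lower semi-continuous on $K$. In particular the uniform gap of \cite[Theorem 1.18]{HR} needs only first moments. We do not revisit the results of \cite{HR} on the variance, on stationary measures, or on hyperbolic surfaces.

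\subsection{Background on random matrix products}

For a single measure, exponential large deviation bounds go back to Le Page \cite{LP}. Benoist and Quint \cite{BQ1} treated logarithmic moments, obtaining a matrix version of the theorem of Baum and Katz \cite{BK}. Cuny, Dedecker and Merlev\`ede \cite{CDM} covered a wide range of moment conditions by martingale methods, and Xiao, Grama and Liu \cite{XGL} studied coefficients under subexponential moments. General references are \cite{BL,BQ2}.

Continuity of $\lambda_1$ at irreducible measures is due to Furstenberg and Kifer \cite{FKi}, and uniform deviation bounds for parametrized families to Tsay \cite{Ts}. Much of the later work assumes bounded support or an exponential moment for $N$. Spectral methods are used by Duarte and Klein \cite{DK} and by Duarte and Graxinha \cite{DG}; see also \cite{BM} for a single measure without irreducibility. Martingale concentration is used by Bucaj et al.\ \cite{B+}, by Avila, Eskin and Viana \cite[Section 4]{AEV}, and recently by Pastur and Shamis \cite{PS}.

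To our knowledge, \cite{HR} is the only earlier treatment of uniform bounds for heavy tails and general local fields. Following \cite{BQ1}, it splits the norm cocycle into a martingale and an additive functional of a Markov chain. The first part requires a different martingale inequality in each moment regime, and the second a uniform large deviation theorem for Markov chains. Coefficients further require a continuity theorem for $\mu\mapsto\wedge^2_*\mu$ between Wasserstein spaces, together with estimates on the Cartan decomposition. Here these steps are replaced by three elementary statements, Lemmas \ref{scalar}, \ref{blocks} and \ref{minor}.

The ingredients have clear antecedents. Cutting a product into blocks of fixed length, and transferring a finite-time estimate to nearby laws, are standard devices; see for instance \cite{B+,GK,LCZ}. Our count of bad blocks is a union bound of Peierls type. Lemma \ref{scalar} is a truncation argument in the manner of Fuk and Nagaev \cite{FN}. Controlling $f(gx)$ through $\|gx\|$, $\|f\circ g\|$ and $\|\wedge^2g\|$ is the strategy of \cite[Lemmas 4.7 and 4.8]{BQ1}, which Lemma \ref{minor} condenses into one inequality. Our contribution is to set $R_n^T$ aside pathwise. What remains obeys an exponential bound throughout a \emph{weak} neighborhood of a given measure, whatever the tails of the measures in that neighborhood.

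\subsection{Outline of the paper}

Section \ref{prelim} fixes conventions and recalls the classical qualitative facts about a single measure that we need. Section \ref{abstractsec} contains the two probabilistic lemmas. Section \ref{linear} proves the results stated above, and Section \ref{appl} applies them to random Schr\"odinger operators.

\section{Preliminaries and the Wasserstein type topologies}\label{prelim}

\subsection{Conventions}
We give $\KK^d$, its dual and $\wedge^2\KK^d$ their standard bases, with the Euclidean or Hermitian norm if $\KK=\R$ or $\C$ and the maximum norm otherwise. Matrices carry the operator norm. Then $\|x\wedge y\|\leq\|x\|\|y\|$ and $\|\wedge^2g\|\leq\|g\|^2$, transposition preserves norms, and some entry of $g$ has absolute value at least $\|g\|/d$. The function $N$ is non-negative and satisfies
\[N(gh)\leq N(g)+N(h),\qquad N(g^{-1})=N(g^t)=N(g).\]
On $\SL_d(\KK)$ we have $\|g\|\geq1$ and $\|g^{-1}\|\leq\|g\|^{d-1}$, so $N(g)\leq d\log\|g\|$. We use the same letter for a non-zero vector and its class in the compact space $\P(\KK^d)$. The positive constants $C,c$ may change from line to line.

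\subsection{Concave Wasserstein distances}
Put $\ell(g)=\log\|g\|$ when working on $\SL_d(\KK)$, and $\ell=N$ on $\GL_d(\KK)$. Convergence in $W^p_{\log}$, $W^\delta_{\slog}$ or $W^\alpha$ means weak convergence together with convergence of the finite moments $\int w\,d\mu$, where respectively
\[w=\ell^p,\qquad w=\exp(\ell^\delta),\qquad w=\exp(\alpha\ell).\]
This is the usual description of Wasserstein convergence \cite[Theorem 6.9]{Vi}, and the metrics themselves will play no role.

\begin{fact}
A set $K$ which is compact in one of these topologies is weakly compact, and the corresponding $w$ is uniformly integrable on $K$.
\end{fact}
\begin{proof}
The first claim is immediate. The functions $\mu\mapsto\int(w-R)^+d\mu=\int w\,d\mu-\int\min\{w,R\}\,d\mu$ are continuous on $K$ and decrease to $0$ as $R\to\infty$. By Dini's theorem they do so uniformly, and $w1_{\{w>2R\}}\leq2(w-R)^+$.
\end{proof}

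Since $N\leq d\ell$, a compact set of irreducible measures is therefore admissible. In the $W^p_{\log}$ case, $N^p$ is uniformly integrable on it. In the $W^\delta_{\slog}$ case Theorem \ref{expthm} applies with $b=d^{-\delta}$, and in the $W^\alpha$ case it applies with $\delta=1$ and $b=\alpha/d$.

\subsection{Random matrix products}
A measure $\mu$ is \emph{strongly irreducible} if no finite union of proper non-zero subspaces is invariant under $\supp\mu$. It is \emph{contracting} if some sequence of scalar multiples of elements of the semigroup generated by $\supp\mu$ converges to a matrix of rank one. These properties enter only through the following classical theorem, which justifies the clause ``as is the case'' in Theorem \ref{coefthm}.

\begin{fact}[Guivarc'h and Raugi \cite{GR}; see \cite{BQ2} for local fields]\label{simple}
If $\mu$ is strongly irreducible and contracting and $\int N\,d\mu<\infty$, then $\lambda_1(\mu)>\lambda_2(\mu)$.
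\end{fact}

\begin{remm}
The definition of contraction in \cite{HR} is worded with the generated group. We use the customary semigroup, which is the setting of Fact \ref{simple}; the coefficient estimates of \cite{HR} rest on the same fact. The distinction does not affect our bounds on $D_n$, which use no contraction.
\end{remm}

Our dynamical input is Furstenberg's law of large numbers for vectors \cite{Fu}. It concerns one measure and gives no rate. For completeness we include the standard proof, as found in \cite{FKi,BL,BQ2}.

\begin{prop}\label{lln}
If $\mu$ is irreducible and $\int N\,d\mu<\infty$, then
\[\sup_{\|x\|=1}\E_\mu\left|\tfrac1n\log\|A_nx\|-\lambda_1(\mu)\right|\to0.\]
\end{prop}
\begin{proof}
The function $F(x)=\int\log(\|gx\|/\|x\|)\,d\mu(g)$ is continuous on $\P(\KK^d)$. Let $\beta$ be the minimum of $\int F\,d\nu$ over the compact convex set of stationary probability measures, those with $\mu*\nu=\nu$. It is attained at an extreme point $\nu$. Extreme stationary measures are ergodic, that is, $\mu^{\otimes\N}\otimes\nu$ is ergodic for the map $((g_i),x)\mapsto((g_{i+1}),g_1x)$. By Birkhoff's theorem the linear subspace
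\[V=\{v\in\KK^d:\ \limsup\tfrac1n\log\|A_nv\|\leq\beta\text{ almost surely}\}\]
is therefore non-zero. If $v\in V$, conditioning on $g_1$ gives $gv\in V$ for $\mu$-almost every $g$, hence for every $g\in\supp\mu$. Thus $V=\KK^d$, and so $\lambda_1(\mu)\leq\beta$.

Now take any unit vectors $x_n$, and put $\nu_n=\frac1n\sum_{k=0}^{n-1}\mu^{*k}*\delta_{x_n}$. All limit points of $(\nu_n)$ are stationary, so
\[\liminf\tfrac1n\E_\mu\log\|A_nx_n\|=\liminf\int F\,d\nu_n\geq\beta\geq\lambda_1(\mu).\]
The non-negative variables $\frac1n(\log\|A_n\|-\log\|A_nx_n\|)$ thus have means tending to $0$, and Theorem \ref{fk} finishes the proof.
\end{proof}

\section{Uniform large deviation estimates for sums and cocycles}\label{abstractsec}

\subsection{Sums of non-negative variables}
One inequality will cover polynomial, semi-exponential and exponential rates.

\begin{lem}\label{scalar}
Let $\vp:[0,\infty)\to[0,\infty)$ be concave, let $\eta>0$, and let $Y,Y_1,Y_2,\dots$ be i.i.d.\ non-negative variables with $\E[Ye^{\vp(Y)}]\leq\eta/2$. For all $n\geq1$ and $y>0$,
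\[\P[Y_1+\dots+Y_n>n\eta]\leq n\P[Y>y]+\exp\left(-\frac{n\eta\,\vp(y)}{2y}\right).\]
\end{lem}
\begin{proof}
Put $t=\vp(y)/y$ and $Z=Y1_{\{Y\leq y\}}$. Concavity gives $tZ\leq\vp(Z)$. Since $e^u\leq1+ue^u$,
\[\E[e^{tZ}]\leq1+t\,\E[Ze^{\vp(Z)}]\leq e^{t\eta/2}.\]
By Markov's inequality, the sum of the $n$ truncated variables exceeds $n\eta$ with probability at most $e^{-nt\eta/2}$. It differs from the original sum with probability at most $n\P[Y>y]$.
\end{proof}

\subsection{Subadditive cocycles on $G$-spaces}
Let $X$ be a compact metrizable space with a continuous action of $G$. Let $\Phi:G\times X\to\R$ be continuous, with
\begin{equation}\label{subadd}
\Phi(gh,x)\leq\Phi(g,hx)+\Phi(h,x),\qquad\Phi(g,x)\leq N(g).
\end{equation}
The next lemma is the core of the paper. It turns a weak law for one measure into an exponential bound for all nearby measures.

\begin{lem}\label{blocks}
Let $\mu_0$ be a probability measure on $G$, let $a\in\R$ and $\eta,T>0$, and suppose that
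\[\sup_{x\in X}\P_{\mu_0}[\Phi(A_m,x)\geq m(a+\eta)]\to0\qquad\text{as }m\to\infty.\]
Then there are a weak neighborhood $U$ of $\mu_0$ and constants $C,c>0$ such that
\[\P_\mu[\Phi(A_n,x)>n(a+3\eta)+R_n^T]\leq Ce^{-cn}\qquad(\mu\in U,\ x\in X,\ n\geq1).\]
\end{lem}
\begin{proof}
Put $B=T+|a|$, $\theta=\eta/B$ and $\rho=4^{-1/\theta}$. Choose $m$ so that
\begin{equation}\label{oneblock}
\P_\mu[\Phi(A_m,x)\geq m(a+\eta)]<\rho\qquad\text{for all }x\in X
\end{equation}
when $\mu=\mu_0$. The left side is the mass that $\mu^{\otimes m}\otimes\delta_x$ gives to a fixed closed subset of $G^m\times X$, so it is upper semi-continuous in $(\mu,x)$. As $X$ is compact, \eqref{oneblock} persists for $\mu$ in a weak neighborhood $U$ of $\mu_0$.

Fix $\mu\in U$ and $x\in X$. Cut $g_1,\dots,g_n$ into $k=\lfloor n/m\rfloor$ consecutive blocks of length $m$ and a remainder. Call the $j$-th block \emph{bad} if
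\[\Phi(g_{jm}\cdots g_{(j-1)m+1},\,A_{(j-1)m}x)\geq m(a+\eta),\]
and \emph{good} otherwise; here $A_0$ is the identity. By \eqref{oneblock}, a block is bad with conditional probability less than $\rho$, given the earlier blocks. Any $s$ prescribed blocks are thus all bad with probability at most $\rho^s$. There are $2^k$ sets of blocks, so
\[\P_\mu[\text{at least $\theta k$ blocks are bad}]\leq2^k\rho^{\theta k}=2^{-k}.\]

Suppose fewer than $\theta k$ blocks are bad. Use \eqref{subadd} to split $\Phi(A_n,x)$ into the good blocks and at most $\theta n+m$ single factors. A good block contributes at most $a+\eta$ per factor. A single factor $g_i$ contributes at most
\[N(g_i)\leq(a+\eta)+B+(N(g_i)-T)^+.\]
Adding up,
\[\Phi(A_n,x)\leq n(a+\eta)+B(\theta n+m)+R_n^T=n(a+2\eta)+Bm+R_n^T.\]
For $n\geq Bm/\eta$ the probability in the lemma is therefore at most $2^{-\lfloor n/m\rfloor}$. Enlarging $C$ covers the smaller $n$.
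\end{proof}

\section{Large deviations for linear cocycles}\label{linear}

\subsection{Comparison with a scalar sum}
For coefficients we need one piece of linear algebra.

\begin{lem}\label{minor}
For $g\in G$, a unit vector $x$ and a unit functional $f$,
\[|f(gx)|\,\|g\|\geq\|f\circ g\|\,\|gx\|-\|\wedge^2g\|.\]
\end{lem}
\begin{proof}
Choose a unit vector $x'$ with $|f(gx')|=\|f\circ g\|$ and a unit functional $f'$ with $|f'(gx)|=\|gx\|$. The determinant
\[f(gx)f'(gx')-f(gx')f'(gx)=(f\wedge f')(gx\wedge gx')\]
has absolute value at most $\|\wedge^2g\|$, and $|f'(gx')|\leq\|g\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comparison}]
Fix $\mu_0\in K$ and any $\eta,T>0$, and write $a_i=\lambda_i(\mu_0)$. By Theorem \ref{fk} and Proposition \ref{lln}, Lemma \ref{blocks} applies on $X=\P(\KK^d)$ to each of the pairs
\[(\Phi,a)=\big(\log\|g\|,\ a_1\big),\qquad\Big(\tfrac12\log\|\wedge^2g\|,\ \tfrac12(a_1+a_2)\Big),\qquad\Big(-\log\frac{\|gx\|}{\|x\|},\ -a_1\Big).\]
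We also apply it to the third pair and the image of $\mu_0$ under transposition, which is irreducible with top exponent $a_1$. This controls $\|f\circ A_n\|=\|g_1^t\cdots g_n^tf^t\|$, since the sequence $g_n^t,\dots,g_1^t$ is again i.i.d.\ and has the same excess $R_n^T$. We obtain a weak neighborhood $U$ of $\mu_0$ and $C,c>0$ such that, for $\mu\in U$ and any unit $x$ and $f$, the inequalities
\begin{equation}\label{good}
\|A_n\|\leq e^{n(a_1+4\eta)},\qquad\|\wedge^2A_n\|\leq e^{n(a_1+a_2+8\eta)},\qquad\min\{\|A_nx\|,\|f\circ A_n\|\}\geq e^{n(a_1-4\eta)}
\end{equation}
hold outside an event of probability at most $Ce^{-cn}+\P_\mu[R_n^T>n\eta]$. We use this three times.

\emph{Exponents.} Given $\eta$, take $T$ so large that $\int(N-T)^+d\mu<\eta$ for all $\mu\in K$. For $\mu\in U\cap K$, the scalar law of large numbers shows that \eqref{good} holds with probability tending to $1$. Theorem \ref{fk} then gives
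\[|\lambda_1(\mu)-a_1|\leq4\eta,\qquad\lambda_1(\mu)+\lambda_2(\mu)\leq a_1+a_2+8\eta.\]
So on $K$ the function $\lambda_1$ is continuous, and $\lambda_1-\lambda_2=2\lambda_1-(\lambda_1+\lambda_2)$ is lower semi-continuous. From now on $T$ is arbitrary, and we shrink $U$ so that $|\lambda_1(\mu)-a_1|\leq4\eta$ on $U\cap K$.

\emph{Vectors.} Take $\eta=\ve/8$. For $\mu\in U\cap K$, the inequalities \eqref{good} imply $|\log\|A_nx\|-n\lambda_1(\mu)|\leq n\ve$. This proves \eqref{compeq} on $U\cap K$, and finitely many such neighborhoods cover $K$.

\emph{Coefficients.} If $\lambda_1>\lambda_2$ on $K$, then $\gamma=\min_K(\lambda_1-\lambda_2)$ is positive by semi-continuity. Take $\eta=\min\{\ve,\gamma\}/17$, so that $a_1+a_2+8\eta\leq2a_1-9\eta$. Once $e^{n\eta}\geq2$, Lemma \ref{minor} and \eqref{good} give
\[e^{n(a_1+4\eta)}\geq|f(A_nx)|\geq\frac{e^{n(2a_1-8\eta)}-e^{n(2a_1-9\eta)}}{e^{n(a_1+4\eta)}}\geq e^{n(a_1-13\eta)}.\]
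Hence $|\log|f(A_nx)|-n\lambda_1(\mu)|\leq17n\eta\leq n\ve$ for $\mu\in U\cap K$. Enlarge $C$ to cover small $n$, and again pass to a finite cover of $K$.
\end{proof}

\subsection{Proofs of the large deviation theorems}
The next two proofs use nothing about $D_n$ except \eqref{compeq}, so they also prove Theorem \ref{coefthm}. In each, $\eta$ is given by Theorem \ref{comparison}, and we pick a non-decreasing concave $\vp\geq0$ for which $Ne^{\vp(N)}$ is uniformly integrable on $K$. We then fix $T$ so large that $Y=(N(g_1)-T)^+$ satisfies
\[\E_\mu[Ye^{\vp(Y)}]\leq\int_{N>T}Ne^{\vp(N)}d\mu\leq\eta/2\qquad(\mu\in K).\]
Theorem \ref{comparison} and Lemma \ref{scalar} yield, for all $\mu\in K$, $n\geq1$ and $y>0$,
\begin{equation}\label{master}
D_n(\mu,\ve)\leq Ce^{-cn}+n\mu(N>y)+\exp\left(-\frac{n\eta\,\vp(y)}{2y}\right).
\end{equation}

\begin{proof}[Proof of Theorem \ref{expthm}]
Take $\vp(u)=bu^\delta/2$, which is allowed because $ue^{\vp(u)}=o(e^{bu^\delta})$. With $y=n$, the last two terms of \eqref{master} add up to at most $Cne^{-bn^\delta}+e^{-\eta bn^\delta/4}$.
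\end{proof}

\begin{proof}[Proof of Theorem \ref{logthm}]
Let $\mu\in K$, and let $\tau$ be any non-increasing function with $\mu(N>t)\leq\tau(t)\leq1$ for $t>0$. The constants below depend on neither $\mu$ nor $\tau$.

If $p>1$, take $\vp(u)=(p-1)\log(1+u)$ and $y=\kappa n$, where $\kappa=\eta(p-1)/(2p)$. The last term of \eqref{master} equals $(1+\kappa n)^{-p}$, so
\[D_n(\mu,\ve)\leq C_n(\tau):=n\tau(\kappa n)+Cn^{-p}.\]
If $p=1$, take $\vp=0$ and put $Z=\min\{Y,n\}$. Using Chebyshev's inequality instead of Lemma \ref{scalar},
\[\P_\mu[R_n^T>n\eta]\leq n\P_\mu[Y>n]+\frac{4\E_\mu[Z^2]}{n\eta^2}\leq\frac Cn\E_\mu[Z^2],\]
so \eqref{compeq} gives
\[D_n(\mu,\ve)\leq C_n(\tau):=\frac Cn\Big(1+\int_0^nt\,\tau(t)\,dt\Big).\]
In the first case compare the sum with an integral, and in the second use $\sum_{n\geq t}n^{-2}\leq2/t$. Either way,
\begin{equation}\label{sumint}
\sum_{n\geq1}n^{p-2}C_n(\tau)\leq C\Big(1+\int_0^\infty t^{p-1}\tau(t)\,dt\Big).
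\end{equation}

For $\tau(t)=\mu(N>t)$ the integral equals $\frac1p\int N^pd\mu$, which is bounded on $K$. This is the second half of \eqref{logconc}. Now take $\tau(t)=\sup_{\mu\in K}\mu(N>t)$. Uniform integrability gives $t^p\tau(t)\to0$, hence $C_n(\tau)=o(n^{1-p})$, which is the first half. Finally, \eqref{tailcond} says that the integral in \eqref{sumint} is finite for this $\tau$, and \eqref{strongsum} follows.
\end{proof}

\subsection{Necessity of the tail condition}
As for scalar sums, a single large factor forces a deviation, and it may occur in any of $n$ positions.

\begin{proof}[Proof of Proposition \ref{sharp}]
Put $M=1+\sup_{\mu\in K}\int N\,d\mu$, so that $\lambda_1\leq M$ on $K$, and put $L=2M+d(M+\ve+\log d)$. For $1\leq j\leq n$, consider the event
\[E_j=\Big\{N(g_j)>Ln,\quad\sum_{i\leq n,\ i\neq j}N(g_i)\leq2Mn\Big\}.\]
These events are disjoint. By independence and Markov's inequality, each has probability at least $\frac12\mu(N>Ln)$. On $E_j$, subadditivity and symmetry of $N$ give
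\[d\log\|A_n\|\geq N(A_n)\geq N(g_j)-\sum_{i\leq n,\ i\neq j}N(g_i)>(L-2M)n.\]
Thus one of the $d^2$ entries of $A_n$ exceeds $e^{n(M+\ve)}$ in absolute value, and so does the norm of its column. It follows that
\begin{equation}\label{lower}
\min\{D_n(\mu,\ve),D_n^*(\mu,\ve)\}\geq\frac n{2d^2}\,\mu(N>Ln)\qquad(\mu\in K).
\end{equation}
Hence \eqref{strongsum} implies $\sum_nn^{p-1}\sup_{\mu\in K}\mu(N>Ln)<\infty$. Since tails are monotone, this is equivalent to \eqref{tailcond}.

For the example, let $\mu_0$ be uniform on $u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $u^t$. The only line with a finite orbit under $u$ is the first coordinate axis, and under $u^t$ the second, so $\mu_0$ is strongly irreducible. It is contracting because $u^n/n$ has a limit of rank one. For $k\geq3$ put
\[h_k=\operatorname{diag}(3^k,3^{-k}),\qquad q_k=\frac1{k^p\log k},\qquad\mu_k=(1-q_k)\mu_0+q_k\delta_{h_k}.\]
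Each $\mu_k$ inherits both properties, as its support contains that of $\mu_0$. Since $q_k(\log\|h_k\|)^p\to0$, we have $\mu_k\to\mu_0$ in $W^p_{\log}$, and $K=\{\mu_0,\mu_3,\mu_4,\dots\}$ is compact. However $\mu_n(N>n)\geq q_n$, so the series in \eqref{tailcond} dominates $\sum_{n\geq3}1/(n\log n)=\infty$.
\end{proof}

\begin{remm}
In this example, \eqref{lower} applied to $\mu_{\lceil Ln\rceil}$ gives $\sup_KD_n\geq cn^{1-p}/\log n$ for large $n$. So the power in \eqref{logconc} is optimal, and for $p>1$ the faster rates listed in \cite[Remark 1.7]{HR} cannot hold. The discrepancy arises in the proof of \cite[Theorem 3.5]{HR}, where the union bound for the event $A_{1,n}$ omits a factor of $n$.
\end{remm}

\section{Applications}\label{appl}

\subsection{Random Schr\"odinger operators}
Condition \eqref{tailcond} costs nothing for the transfer matrices that motivate \cite{HR}. Let $V_1,V_2,\dots$ be i.i.d.\ real variables which are not almost surely constant, and for $E\in\R$ let $\mu_E$ be the law of
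\[\begin{pmatrix}E-V_1&-1\\1&0\end{pmatrix}.\]
It is classical that $\mu_E$ is irreducible and, when $\E\log(1+|V_1|)<\infty$, that $\lambda_1(\mu_E)=-\lambda_2(\mu_E)>0$; see \cite{Fu,BL}.

\begin{cor}
Let $I\subset\R$ be compact, let $\ve>0$, and put $C_n=\sup_{E\in I}D_n^*(\mu_E,\ve)$ and $Z=\log(1+|V_1|)$.
\begin{enumerate}
\item If $\E[Z^p]<\infty$ for some $p\geq1$, then $C_n=o(n^{1-p})$ and $\sum_nn^{p-2}C_n<\infty$.
\item If $\E[e^{bZ^\delta}]<\infty$ for some $b>0$ and $0<\delta\leq1$, then $C_n\leq Ce^{-cn^\delta}$ for some $C,c>0$.
\end{enumerate}
\end{cor}
\begin{proof}
The map $E\mapsto\mu_E$ is weakly continuous, so $K=\{\mu_E:E\in I\}$ is weakly compact. For every $E\in I$, the value of $N$ at the matrix above is at most $Z+\max_{E'\in I}\log(1+|E'|)$. This common bound gives admissibility, uniform integrability of $N^p$ and \eqref{tailcond} in the first case, and the hypotheses of Theorem \ref{expthm} in the second. Now apply Theorem \ref{coefthm}.
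\end{proof}

\end{document}
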